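\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{BF}{Basic Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Net}{Net}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\err}{err}
\newcommand{\A}{\mathbb{A}}

\begin{document}
\begin{frontmatter}
\title{Complete Li-Yorke chaos, entropy, and minimal proximal models for actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite group. A $G$-flow is completely Li-Yorke chaotic if any two distinct points form a Li-Yorke pair. We prove:
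\begin{itemize}
\item There is a completely Li-Yorke chaotic $G$-flow on the Cantor set which is a model of every free probability-preserving action of $G$.
\item Every infinite sofic group has a completely Li-Yorke chaotic subshift of positive entropy. In particular, there is a homeomorphism $f$ of positive entropy such that any two distinct points form a Li-Yorke pair for $f$ or for $f^{-1}$. This solves a problem from the survey of Li and Ye.
\end{itemize}
For minimal flows we show:
\begin{itemize}
\item The universal flow above can be chosen minimal if and only if $G$ is ICC, that is, all its nontrivial conjugacy classes are infinite.
\item If $G$ is amenable and ICC, then every free ergodic action of $G$ has a strictly ergodic, completely Li-Yorke chaotic model. Thus the Jewett-Krieger theorem holds for these groups within the class of proximal flows.
\end{itemize}
\end{abstract}
\end{frontmatter}

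\section{Introduction}\label{sec1}
Throughout, $G$ is a countably infinite discrete group, and a \textit{flow} is an action of $G$ by homeomorphisms on a nonempty compact metric space $(X,d)$. A pair $(x,y)$ is \textit{proximal} if $\inf_{g}d(gx,gy)=0$. It is \textit{homoclinic} if $d(gx,gy)\to0$ as $g$ leaves the finite subsets of $G$. The flow is \textit{proximal} if all its pairs are.

\begin{defn}
A flow is \textbf{\textit{completely Li-Yorke chaotic}} if it is uncountable and every pair of distinct points is proximal but not homoclinic.
\end{defn}

For discrete groups this is the notion of Dai and Tang \cite[Definition~1.2]{DT}, because a pair is separated relative to every reference sequence exactly when it is not homoclinic. They showed that the projective line is a completely Li-Yorke chaotic minimal flow of the Lie group $\mathrm{SL}(2,\mathbb{R})$. They also noted that this flow has no invariant probability measure, and that an abelian group has no such minimal flow.

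Two questions arise. Which measure-preserving dynamics can live on a completely Li-Yorke chaotic flow? And which can do so on a minimal one? We answer both for free actions of countable groups. The first property imposes no restriction at all, and the second restricts only the group.

By a \textit{free action} we mean a measure-preserving action on a standard probability space in which almost every stabilizer is trivial. A flow is a \textit{model} of such an action if it carries an invariant Borel probability measure that makes it isomorphic to the action. A flow is \textit{universal} if it is a model of every free action.

\subsection{Complete Li-Yorke chaos and entropy}\label{sec1.1}
Huang and Ye \cite{HY} constructed homeomorphisms of compacta for which all pairs of distinct points are Li-Yorke in forward time. Blanchard, Host and Ruette \cite{BHR} proved that such a homeomorphism has zero entropy, since positive entropy produces forward asymptotic pairs. The two-sided version is listed as open by Li and Ye \cite[Problem~1]{LY}:
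\begin{itemize}
\item If any two distinct points form a Li-Yorke pair for a homeomorphism $f$ or for $f^{-1}$, must $f$ have zero topological entropy?
\end{itemize}
In our terms, this asks whether a completely Li-Yorke chaotic $\mathbb{Z}$-flow has zero entropy. The answer is negative, for every group for which the entropy is defined.
\begin{itemize}
\item \textit{Every countably infinite group has a universal, completely Li-Yorke chaotic flow on the Cantor set} (see Theorem~\ref{thmA} in $\S\ref{sec2.4}$).
\item \textit{Every countably infinite sofic group has a completely Li-Yorke chaotic subshift of positive entropy} (see Corollaries~\ref{corSofic} and~\ref{corZ} in $\S\ref{sec2.4}$).
\end{itemize}
Positive entropy without homoclinic pairs was known to occur for some toral automorphisms (Lind and Schmidt \cite{LS}), and for subshifts over residually finite amenable groups (Meyerovitch \cite{Me}). Our result removes the restriction on the group and adds proximality.

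\begin{rem}
For $G=\mathbb{Z}$ the conclusion cannot be strengthened to the multi-dimensional Li-Yorke chaos of \cite{DT} on the whole space. That would make every pair recurrent, which forces zero entropy by a theorem of Hochman \cite{Ho}.
\end{rem}

\subsection{Completely Li-Yorke chaotic minimal flows}\label{sec1.2}
A group is \textit{ICC} if every element other than $e$ has an infinite conjugacy class. Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} proved that a countable group has a faithful minimal proximal flow exactly when it is ICC. Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} showed that the flow can be taken free. These flows come from Baire category arguments, which do not prescribe an invariant measure. In another direction, free actions have minimal models (Weiss \cite{W12}; see also Elek \cite{El}), and the Jewett-Krieger theorem provides strictly ergodic, that is, minimal and uniquely ergodic, models (see \cite{W85}). We prove the following.
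\begin{itemize}
\item \textit{$G$ has a universal, completely Li-Yorke chaotic, minimal flow if and only if $G$ is ICC. The flow may then be taken free} (see Theorem~\ref{thmB} in $\S\ref{sec3.3}$).
\item \textit{If $G$ is amenable and ICC, every free ergodic action has a free, strictly ergodic, completely Li-Yorke chaotic model on the Cantor set} (see Theorem~\ref{thmC} in $\S\ref{sec3.4}$).
\end{itemize}
For instance, a Bernoulli shift of the lamplighter group has a strictly ergodic proximal model. To our knowledge both statements are new even if homoclinic pairs are permitted. The random construction in $\S\ref{sec3.1}$, with its two sizes of tiles, is adapted from the witness shifts of \cite{FTV}.

\subsection{Removing homoclinic pairs}\label{sec1.3}
All these results rest on one extension theorem.
\begin{itemize}
\item \textit{Let $X$ be a zero-dimensional flow that is free away from at most one point. Then $X$ has a proximal extension which has the same invariant measures and no homoclinic pairs off the diagonal} (see Proposition~\ref{propExt} in $\S\ref{sec2.3}$).
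\end{itemize}
By contrast, the forward asymptotic pairs of a homeomorphism can be removed by an extension only when the entropy is zero \cite{BHR,DL}.

We attach sparse error-detecting checks to the flow at all scales. This idea goes back to the work of Ornstein and Weiss \cite{OW} on bilateral determinism. The difficulty is that the checks of all scales must be visible in one finite alphabet without creating new homoclinic pairs. We pass them down from each scale to the one below by a code that at least doubles the number of differences.

\subsection{Standing notation}\label{sec1.4}
\begin{itemize}
\item A \textbf{\textit{scale}} is a finite symmetric subset of $G$ containing $e$. We fix scales $B_1\subset B_2\subset\dotsb$ with union $G$. ``For all large $Q$'' means for all scales containing some fixed finite set.
\item A set $D\subset G$ is \textbf{\textit{$Q$-separated}} if $D\cap Qg=\{g\}$ for each $g\in D$. A map $c$ from $G$ to a finite ordered set is a \textbf{\textit{$Q$-coloring}} if its level sets are $Q$-separated.
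\item $G$ acts on $A^G$ by $(gu)(h)=u(hg)$. We say that $u$ \textbf{\textit{shows}} $p\in A^E$ at $g$ if $(gu)|_E=p$. A map $\alpha\colon X\to A$ gives the equivariant map $\alpha^G(x)=(\alpha(gx))_{g\in G}$.
\item Subshifts have finite alphabets. A map between subshifts is \textbf{\textit{local}} if it is continuous and equivariant. Its value at $g$ then depends only on the input on $Wg$, for some finite window $W$.
\item We put $\diff(u,v)=|\{g: u(g)\ne v(g)\}|$. A pair in a subshift is homoclinic exactly when this number is finite. A flow is \textbf{\textit{homoclinic-free}} if all its homoclinic pairs are diagonal.
\item The symbol $*$ is a blank, and also denotes the blank configuration. The sites where a configuration is not blank are its \textbf{\textit{markers}}. By $\Sep(Q,A)$ we mean the subshift of all $u\colon G\to A\sqcup\{*\}$ whose set of markers is $Q$-separated.
\end{itemize}
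All measures are Borel probability measures. A subset of a flow is \textbf{\textit{full}} if it is invariant, Borel, and has measure one for every invariant measure.

\section{Homoclinic-free extensions and complete chaos with positive entropy}\label{sec2}
In this section $G$ is arbitrary. After some preliminaries, we prove the extension theorem in $\S\ref{sec2.3}$ and apply it to a proximal flow with a fixed point in $\S\ref{sec2.4}$.

\subsection{Separated sets}\label{sec2.1}
The following three lemmas are standard.

\begin{lem}\label{lemSparse}
Let $V\subset G$ be finite and $N\ge1$. There are $g_1,\dotsc,g_N\in G$ such that, for all large $Q$, each $Q$-separated set meets at most one of the sets $Vg_i$. Hence a random $Q$-separated set with right-invariant law meets $V$ with probability at most $1/N$.
\end{lem}

\begin{proof}
Choose the $Vg_i$ pairwise disjoint, let $D$ be their union, and take $Q\supset DD^{-1}$.
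\end{proof}

\begin{lem}\label{lemMarker}
Let $X$ be a zero-dimensional flow, $C\subset X$ a clopen set of points with trivial stabilizer, and $S$ a scale. There is a clopen $M\subset C$ such that $C\subset SM$ and $sM\cap M=\emptyset$ for all $s\in S\setminus\{e\}$.
\end{lem}

\begin{proof}
Cover $C$ by clopen sets $O_1,\dotsc,O_r\subset C$ with $sO_i\cap O_i=\emptyset$ for $s\in S\setminus\{e\}$. Put $M^0=\emptyset$, $M^i=M^{i-1}\cup(O_i\setminus SM^{i-1})$, and $M=M^r$.
\end{proof}

Let $\Col(Q)$ be the subshift of $Q$-colorings with values in $\{1,\dotsc,|Q|\}$, and set
\[
\Omega=(\{0,1\}^{\mathbb{N}})^G\times\prod_{k\ge1}\Col(B_k).
\]

\begin{lem}\label{lemOmega}
The flow $\Omega$ is free, zero-dimensional and universal.
\end{lem}

\begin{proof}
An element of $B_k\setminus\{e\}$ fixes no point of $\Col(B_k)$, so $\Omega$ is free. Given a free action, discard the points with nontrivial stabilizer. A Borel graph of degree at most $m$ has a proper Borel coloring with $m+1$ colors \cite{KST}. Applied to the graph joining $x$ to $gx$ for $g\in B_k\setminus\{e\}$, this gives an equivariant Borel map to $\Col(B_k)$. A Borel injection into $\{0,1\}^{\mathbb{N}}$ supplies the first coordinate and makes the resulting map to $\Omega$ injective.
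\end{proof}

\subsection{A code that doubles differences}\label{sec2.2}
Fix the eight-letter alphabet $\Sigma=\{0,1,a_1,a_2,a_3,a_4,c_1,c_2\}$, and name its letters by the binary words of length $3$.

\begin{lem}\label{lemEnc}
Let $Q$ be a scale and $L\ge1$. There is a scale $S$ with $|S|\le|Q|(2L+2)^2$ and, for all large $Q'$, an injective local map
\[
\Enc\colon\Sep(S,\{0,1\}^L)\times\Sep(Q',\Sigma)\to\Sep(Q,\Sigma)
\]
such that
\begin{equation}\label{eqDouble}
\diff\bigl(\Enc(P,U),\Enc(P',U')\bigr)\ge2\diff(U,U').
\end{equation}
The local rule does not depend on $Q'$.
\end{lem}

\begin{proof}
Choose a $Q$-separated set $R=\{r_{ij}:1\le i\le4,\ 0\le j\le3\}$ of $16$ elements. Choose a $QRR^{-1}Q$-separated set $T=\{t_{ij}:1\le i\le2,\ 0\le j\le L\}$ of $2L+2$ elements. Denote their rows by $R_i$ and $T_i$. Put $S=T^{-1}QT$, and let $Q'\supset R^{-1}QTT^{-1}QR$.

Starting from the blank configuration, write the following symbols.
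\begin{itemize}
\item For each marker $z'$ of $U$ and each $i\le4$, write $a_i$ at $r_{i0}z'$, and write the three bits naming $U(z')$ on the rest of $R_iz'$.
\item For each marker $z$ of $P$ and each $i\le2$ such that $T_iz$ misses $QRz'$ for all markers $z'$ of $U$, write $c_i$ at $t_{i0}z$, and write the word $P(z)$ on the rest of $T_iz$.
\end{itemize}
Since $Q'\supset R^{-1}QR$ and $S=T^{-1}QT$, no site is written twice and the written sites form a $Q$-separated set.

Let $z$ be a marker of $P$. By the choice of $Q'$, the set $Tz$ meets $QRz'$ for at most one marker $z'$ of $U$. By the choice of $T$, it does so in at most one point. So at least one of the rows $T_1z$, $T_2z$ is written. The letters $a_i$ and $c_i$ occur only at the heads of written rows. Hence, for every $z\in G$, the value $P(z)$ can be read from the output on $Tz$, and $U(z)$ can be read from the output on any one of the four sets $R_iz$. Thus $\Enc$ is injective.

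If $U(z)\ne U'(z)$, the two outputs therefore differ in at least four places of $Rz$. Such a $z$ is a marker of $U$ or of $U'$. A site lies in $Rz$ for at most one marker $z$ of $U$ and at most one of $U'$. Counting gives (\ref{eqDouble}).
\end{proof}

By compactness, the inverse of $\Enc$ on its image is also local.

\subsection{The extension theorem}\label{sec2.3}

\begin{prop}\label{propExt}
Let $X$ be a zero-dimensional flow in which at most one point has a nontrivial stabilizer. Then there is a factor map $Y\to X$ with the following properties.
\begin{enumerate}
\item[$(1)$] $Y$ is an inverse limit of homoclinic-free subshifts. In particular it is zero-dimensional and homoclinic-free.
\item[$(2)$] Any two points of a fiber are proximal. Hence $Y$ is proximal if $X$ is.
\item[$(3)$] There are a full set $X_0\subset X$ and an equivariant Borel section $\sigma\colon X_0\to Y$ whose image is full in $Y$.
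\item[$(4)$] If $X$ is minimal, so is $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose clopen sets $A_1,A_2,\dotsc$ that separate the points of $X$ and avoid the exceptional point, if there is one. Let $b_j\colon X\to\{1,*\}$ equal $1$ exactly on $A_j$.

\textit{Step 1: the construction.} We define scales $Q_m$, continuous finite-valued functions $p_m$ on $X$, and codes $\Enc_m$ by induction, starting from $Q_1=\{e\}$. Suppose that $Q_m$ and the objects of the earlier stages are given. Let
\[
\mathcal{F}_m=\{b_1,\dotsc,b_m,p_1,\dotsc,p_{m-1}\},
\]
and let $a$ bound the sizes of the alphabets of these functions.

For a scale $S$ and $f\in\mathcal{F}_m$, join two patterns on $S$ in the alphabet of $f$ when they differ in at least one and at most $m$ places. This graph has degree less than $(a|S|)^m$, so it has a proper coloring with $(a|S|)^m$ colors. Call the color of a pattern its \textit{check}. One check for each $f\in\mathcal{F}_m$ can be recorded in $2m\lceil m\log_2(a|S|)\rceil$ bits. The scale given by Lemma~\ref{lemEnc} for $Q_m$ and $L$ has size $O(L^2)$, so for large $L$ this number of bits is at most $L$. Fix such an $L=L_m$, with its scale $S_m$ and code $\Enc_m$.

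Let $M_m$ be given by Lemma~\ref{lemMarker} for $A_1\cup\dotsb\cup A_m$ and $S_m$. For $x\in M_m$, let $p_m(x)\in\{0,1\}^{L_m}$ record the checks of the patterns $(f(sx))_{s\in S_m}$, $f\in\mathcal{F}_m$. Off $M_m$ put $p_m=*$. Then $p_m$ is continuous and $p_m^G(x)\in\Sep(S_m,\{0,1\}^{L_m})$.

Consider the equations
\begin{equation}\label{eqTower}
U_j=\Enc_j\bigl(p_j^G(x),U_{j+1}\bigr).
\end{equation}
Let $\sigma_m(x)$ be the configuration $U_1$ obtained from $U_{m+1}=*$ by using them for $j=m,\dotsc,1$. The map $\sigma_m$ is continuous and equivariant. By locality there is a finite set $W_m\ni e$, independent of the coming choice of $Q_{m+1}$, such that for any solution of (\ref{eqTower}) with $j\le m$,
\begin{equation}\label{eqBlank}
U_{m+1}\text{ blank on }W_mg\quad\Longrightarrow\quad U_1(g)=\sigma_m(x)(g).
\end{equation}

If $X$ is minimal, choose a finite $F_m\ni e$ such that for all $x,y\in X$ some $h\in F_m$ satisfies
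\begin{equation}\label{eqMin}
d(hy,x)<1/m\quad\text{and}\quad\sigma_m(hy)|_{B_m}=\sigma_m(x)|_{B_m}.
\end{equation}
This is possible because $X$ has a finite clopen partition into small sets on which $\sigma_m(\cdot)|_{B_m}$ is constant. If $X$ is not minimal, put $F_m=\{e\}$. Finally, choose $Q_{m+1}$ large enough for $\Enc_m$, and for Lemma~\ref{lemSparse} with $V_m=W_mB_mF_m$ and $N=2^{m+1}$. Write $g_{m,i}$ for the elements given by that lemma.

Let $\widehat X$ be the set of all $(x,U_1,U_2,\dotsc)$ with $U_j\in\Sep(Q_j,\Sigma)$ that satisfy (\ref{eqTower}) for every $j$. It is a flow, and by compactness it projects onto $X$. Since the codes are injective, $(x,U_1)$ determines the point, and we identify the two. Let $Y$ be a minimal subset of $\widehat X$ if $X$ is minimal, and let $Y=\widehat X$ otherwise. Then $Y\to X$ is onto and (4) holds.

\textit{Step 2: proof of $(1)$.} We first claim the following, for $f\in\bigcup_m\mathcal{F}_m$ and $x,y\in X$.
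\begin{itemize}
\item If $p_m^G(x)=p_m^G(y)$ for all large $m$ and $\diff(f^G(x),f^G(y))<\infty$, then $f^G(x)=f^G(y)$.
\end{itemize}
Suppose that $f(gx)\ne f(gy)$. By symmetry we may assume $f(gx)\ne*$. Then for all large $m$ we have $gx\in A_1\cup\dotsb\cup A_m\subset S_mM_m$. So $g=sh$ with $s\in S_m$ and $hx\in M_m$. For large $m$, the $f$-patterns of $hx$ and $hy$ on $S_m$ differ at $s$, and in at most $m$ places altogether. Their checks differ, so $p_m(hx)\ne p_m(hy)$. This contradiction proves the claim.

Let $Z_k$ be the image of $Y$ under $(x,U_1)\mapsto(b_1^G(x),\dotsc,b_k^G(x),U_1)$. These are subshifts with inverse limit $Y$. Suppose that the images of $(x,U_1)$ and $(y,U_1')$ in $Z_k$ differ in finitely many places. By (\ref{eqDouble}),
\[
\diff(U_m,U_m')\le2^{1-m}\diff(U_1,U_1').
\]
So $\diff(U_m,U_m')$ is finite for all $m$ and zero for large $m$. The inverse of $\Enc_m$ is local, so the same holds for $\diff(p_m^G(x),p_m^G(y))$. The claim now gives $b_j^G(x)=b_j^G(y)$ for $j\le k$, and $p_m^G(x)=p_m^G(y)$ for every $m$. Descending through (\ref{eqTower}) from a large index, we get $U_1=U_1'$. Thus $Z_k$ is homoclinic-free. A homoclinic pair of $Y$ is homoclinic in each $Z_k$, so it is diagonal.

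\textit{Step 3: proof of $(2)$.} Let $(x,U_1)$ and $(x,U_1')$ lie in $Y$. For each $m$ there is an $i$ such that both $U_{m+1}$ and $U'_{m+1}$ are blank on $V_mg_{m,i}$. By (\ref{eqBlank}), $U_1$ and $U_1'$ agree on $B_mg_{m,i}$. So the pair is proximal. If $X$ is proximal, the orbit closure of any pair in $Y\times Y$ contains a pair from one fiber, and therefore meets the diagonal.

\textit{Step 4: proof of $(3)$.} Let $X_0$ be the set of $x$ for which $\sigma_m(x)$ converges, and put $\sigma(x)=(x,\lim_m\sigma_m(x))$. This point lies in $\widehat X$ by compactness. The configuration $\Enc_{m+1}(p_{m+1}^G(x),*)$ lies in $\Sep(Q_{m+1},\Sigma)$. So Lemma~\ref{lemSparse} and (\ref{eqBlank}) give
\[
\mu\{x:\sigma_{m+1}(x)(g)\ne\sigma_m(x)(g)\}\le2^{-m-1}
\]
for every invariant $\mu$ and every $g$. By the Borel-Cantelli lemma, $X_0$ is full. In the same way, under any invariant measure on $\widehat X$, almost every point satisfies $U_1=\lim_m\sigma_m(x)$. So $\sigma(X_0)$ is full in $\widehat X$.

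It remains to show that $\sigma(X_0)\subset Y$ when $X$ is minimal. Fix $x\in X_0$ and $(y,U_1)\in Y$. For each $m$ choose $g=g_{m,i}$ such that $U_{m+1}$ is blank on $V_mg$, and choose $h\in F_m$ as in (\ref{eqMin}) for the points $x$ and $gy$. By (\ref{eqBlank}),
\[
(hgU_1)|_{B_m}=\sigma_m(hgy)|_{B_m}=\sigma_m(x)|_{B_m}.
\]
Letting $m\to\infty$, we see that $\sigma(x)$ is in the orbit closure of $(y,U_1)$, which is $Y$.
\end{proof}

\subsection{A universal completely Li-Yorke chaotic flow}\label{sec2.4}

\begin{lem}\label{lemFixed}
There is a universal zero-dimensional proximal flow in which exactly one point has a nontrivial stabilizer.
\end{lem}

\begin{proof}
For each $n$ choose a scale $Q_n$ as in Lemma~\ref{lemSparse} for $V=B_n$ and $N=2^n$. Apply Lemma~\ref{lemMarker} to $C=\Omega$ and $Q_n$ to get $M_n$, and put $H_n=B_nM_n$. Then $\mu(H_n)\le2^{-n}$ for every invariant measure $\mu$ on $\Omega$. Define $\varphi=(\varphi_k)_{k\ge1}\colon\Omega\to(\Omega\sqcup\{*\})^{\mathbb{N}}$ by
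\[
\varphi_k(\omega)=*\ \text{ if }\omega\in\bigcup_{n\ge k}H_n,\qquad\varphi_k(\omega)=\omega\ \text{ otherwise}.
\]
Let $X$ be the closure of $\varphi^G(\Omega)$. Write its points as $x=(x_k(g))_{k,g}$, and let $o$ be the blank point.

By Borel-Cantelli, there is a full set of $\omega$ with $\varphi_k(\omega)=\omega$ for all large $k$. The map $\varphi^G$ is injective there, so $X$ is universal.

Since $Q_nM_n=\Omega$, every $x\in\varphi^G(\Omega)$ has the following property: for some $g\in Q_n$, the coordinates $x_1,\dotsc,x_n$ are blank on $B_ng$. This is a closed condition, so it holds throughout $X$. Hence $o$ lies in every orbit closure, and $\{o\}$ is the only minimal set. The only minimal subset of $X\times X$ is then $\{(o,o)\}$, so $X$ is proximal.

Finally, whenever $x_k(g)$ and $x_k(g')$ are both nonblank, we have $x_k(g')=g'g^{-1}x_k(g)$; this is again a closed condition. If $x_k(g)\ne*$ and $hx=x$, then taking $g'=gh$ shows that $ghg^{-1}$ fixes $x_k(g)\in\Omega$. So $h=e$.
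\end{proof}

\begin{thm}\label{thmA}
Every countably infinite group has a universal, completely Li-Yorke chaotic flow on the Cantor set.
\end{thm}

\begin{proof}
Apply Proposition~\ref{propExt} to the flow of Lemma~\ref{lemFixed}. The result $Y$ is zero-dimensional, homoclinic-free and proximal. It is universal by part (3). Now pass to the closure of the union of the supports of the nonatomic invariant measures on $Y$. Free actions exist and are nonatomic, so this subflow is nonempty and still universal. It has no isolated points.
\end{proof}

\begin{cor}\label{corSofic}
Every countably infinite sofic group has a completely Li-Yorke chaotic subshift whose topological entropy is positive for every sofic approximation.
\end{cor}

\begin{proof}
Let $Y$ be as in the preceding proof, and let $\nu$ be a measure on $Y$ isomorphic to the $(\frac12,\frac12)$ Bernoulli shift. By Proposition~\ref{propExt}(1), $Y$ has a homoclinic-free subshift factor $Z$ on which the image of $\nu$ is not a point mass. This image is mixing, hence nonatomic, so $Z$ is uncountable. As a factor of $Y$, the flow $Z$ is proximal. Every nontrivial factor of a Bernoulli action has positive entropy for every sofic approximation (Kerr \cite{Ke}). The topological entropy of $Z$ is at least the entropy of each invariant measure, by the variational principle \cite{KL}.
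\end{proof}

\begin{cor}\label{corZ}
There is a two-sided subshift $(Z,f)$ of positive topological entropy in which any two distinct points form a Li-Yorke pair for $f$ or for $f^{-1}$.
\end{cor}

\begin{proof}
Take $G=\mathbb{Z}$ in Corollary~\ref{corSofic}. The forward and backward limit sets of a pair are closed and invariant, so both meet the diagonal. Thus the pair is proximal for $f$ and for $f^{-1}$. If it is off the diagonal, it is not homoclinic, so it is not asymptotic for both.
\end{proof}

\section{Completely Li-Yorke chaotic minimal flows}\label{sec3}
By Proposition~\ref{propExt}, it is enough to construct free minimal proximal models. We prepare one step of the construction in $\S\ref{sec3.1}$ and $\S\ref{sec3.2}$, iterate it in $\S\ref{sec3.3}$, and add unique ergodicity in $\S\ref{sec3.4}$.

\subsection{Two tiles with common labels}\label{sec3.1}
The next lemma is the only place where the construction uses the ICC hypothesis. It follows the probabilistic method of \cite{FTV}.

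\begin{lem}\label{lemTiles}
Let $G$ be ICC, $K$ a scale, $\mathcal{P}$ a nonempty finite set, and $0<\theta<1$. There is a scale $\Gamma\supset K$ such that, with $\Gamma_0=\Gamma$ and $\Gamma_1=\Gamma^3$, one can find sets $T_i\subset G$ and maps $\ell_i\colon T_i\to\mathcal{P}$ $(i=0,1)$ satisfying:
\begin{enumerate}
\item[$(\mathrm{a})$] $T_i$ is $K$-separated, $KT_i\subset\Gamma_i$, and $|T_i|\le\theta|\Gamma_i|$;
\item[$(\mathrm{b})$] if $p\in\mathcal{P}$, $i\in\{0,1\}$ and $\Gamma_iz\cap\Gamma\ne\emptyset$, then some $g\in T_1\cap T_iz$ has $\ell_1(g)=\ell_i(gz^{-1})=p$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G$ is ICC, there is a finite $F\ni e$ such that every $k\in K^2\setminus\{e\}$ has a conjugate $fkf^{-1}\notin K^2$ with $f\in F$. Take a set $V\ni e$ of large finite size $N$, and put $\Gamma=KFV\cup(KFV)^{-1}$. Then $N\le|\Gamma|\le2|K||F|N$.

In disjoint copies of $\Gamma_0$ and $\Gamma_1$, select each point with probability $\theta/2$ and give it a uniformly random label from $\mathcal{P}$, all independently. Let $T_i$ consist of the selected points $t\in\Gamma_i$ such that $Kt\subset\Gamma_i$ and $Kt$ contains no other selected point of $\Gamma_i$. Let $\ell_i$ be the labeling. By Chebyshev's inequality, (a) holds with probability $1-O(1/N)$.

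Fix $p,i,z$ as in (b). There is an $s\in\Gamma^2$ with $\Gamma s\subset\Gamma_1\cap\Gamma_iz$. Indeed, for $i=0$ take $s=z$. For $i=1$ write $\gamma\beta z=\gamma'$ with $\gamma,\gamma'\in\Gamma$ and $\beta\in\Gamma^2$, and take $s=\beta z$. In both cases $z\in\Gamma^4$, so there are $O(N^4)$ triples $(p,i,z)$.

For $g\in FVs$ we have $Kg\subset\Gamma_1$ and $Kgz^{-1}\subset\Gamma_i$. Let $\mathcal{E}_g$ be the event that $g$ is as required in (b). It depends only on the choices made on $Kg$ in $\Gamma_1$ and on $Kgz^{-1}$ in $\Gamma_i$. Put $q=\frac\theta2(1-\frac\theta2)^{|K|}/|\mathcal{P}|$. If $i=0$ or $z=e$, every $\mathcal{E}_g$ has probability at least $q^2$.

If $i=1$ and $z\ne e$, the same bound holds whenever $gzg^{-1}\notin K^2$, because then $Kg$ and $Kgz^{-1}$ are disjoint. For each $v\in V$ the element $(vs)z(vs)^{-1}$ is nontrivial, so $g=fvs$ has this property for some $f\in F$.

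In all cases, then, at least $N/|F|$ elements $g$ have $\mathrm{Prob}(\mathcal{E}_g)\ge q^2$. The events $\mathcal{E}_g$ and $\mathcal{E}_{g'}$ depend on disjoint sets of choices unless $g'\in K^2g\cup K^2gz\cup K^2gz^{-1}$. So at least $N/(3|F||K^2|)$ of these events are mutually independent. Hence (b) fails for $(p,i,z)$ with probability at most $e^{-cN}$, where $c>0$ is independent of $N$ and of the triple. For large $N$, both (a) and (b) hold with positive probability.
\end{proof}

\subsection{Nets}\label{sec3.2}
A \textit{partial $Q$-net} is an element of $\Sep(Q,\{1,\dotsc,|Q^3|\})$ in which distinct markers $z$ and $z'\in Q^3z$ always carry different values. It is a \textit{$Q$-net} if every set $Qg$ contains a marker. The $Q$-nets form a subshift $\Net(Q)$.

\begin{BF}\label{bf1}
Given a $Q^3$-coloring, a partial $Q$-net can be completed to a $Q$-net by a local rule. If the partial net agrees with some $Q$-net on $Qg$, the completion does not change it at $g$.
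\end{BF}

\begin{proof}
Go through the colors in order. At each site $g$ of the current color for which $Qg$ contains no marker, put a marker with the least value that does not occur on $Q^3g$. Sites of the same color do not interfere with each other.
\end{proof}

\begin{BF}\label{bf2}
A $Q$-net $u$ determines a $Q$-coloring $c_u$ by a local rule.
\end{BF}

\begin{proof}
Order $Q$, let $s\in Q$ be the first element such that $s^{-1}g$ is a marker, and put $c_u(g)=(s,u(s^{-1}g))$. Suppose that $h\in Qg$ has the same color as $g$. Then the markers $s^{-1}g$ and $s^{-1}h\in Q^3s^{-1}g$ carry the same value, so $h=g$.
\end{proof}

\begin{lem}\label{lemStep}
Let $G$ be ICC, $Q$ a scale and $A$ a finite set. Regard $W=\Net(Q)\times A^G$ as a subshift of $\A^G$, where $\A$ is its alphabet. Let $E\ni e$ be finite and $\varepsilon>0$. For all large $Q'$ there is a local map $\Phi\colon\Net(Q')\times\A^G\to W$ such that:
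\begin{enumerate}
\item[$(\mathrm{i})$] for any two points of the domain and any $p\in W|_E$, there is a site at which both images show $p$;
\item[$(\mathrm{ii})$] every invariant measure $\kappa$ on the domain satisfies
\[
\kappa\{\Phi(u,w)(e)\ne w(e)\}\le\varepsilon+\kappa\{w|_{Q^4}\notin W|_{Q^4}\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $E'=QE$, $\mathcal{P}=W|_{E'}$ and $K=E'^{-1}Q^3E'$. Apply Lemma~\ref{lemTiles} with $\theta<\min\{1,\varepsilon/|E'^{-1}Q^4|\}$, and let $Q'\supset\Gamma^6$. Note that $Q'\supset\Gamma^2\supset Q^3$.

Given $u\in\Net(Q')$, place a tile $\Gamma_1z$ at each marker $z$ of $u$. These tiles are disjoint. Next go through the colors of $c_u$ in order. At each site $z$ of the current color, place a tile $\Gamma_0z$ if it misses all the earlier tiles. At the end the tiles are still disjoint, and every set $\Gamma g$ meets one of them.

For each tile $\Gamma_iz$ and each $t\in T_i$, call $tz$ a \textit{slot} with label $\ell_i(t)$. By Lemma~\ref{lemTiles}(a), the set of all slots is $K$-separated. So $Q^3E'g\cap E'g'=\emptyset$ for distinct slots $g,g'$.

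Now modify $w\in\A^G$ as follows.
\begin{itemize}
\item On $E'g$, for each slot $g$, write the label of $g$.
\item At any other site $h$, keep the $A$-component. Keep the net component if $h$ lies in no set $Q^3E'g$ with $g$ a slot, and the net component of $w$ agrees with some $Q$-net on $Q^3h$. Otherwise make the net component blank.
\end{itemize}
The net component is now a partial $Q$-net. Complete it using $c_u$, and call the result $\Phi(u,w)$. This is a local map into $W$. By Basic Fact~\ref{bf1}, at each slot the image shows the restriction of the label to $E$.

To prove (i), take two inputs with nets $u$ and $v$. After a common translation, $e$ is a marker of $u$. The set $\Gamma$ meets some tile $\Gamma_iz$ of $v$. Extend $p$ to a pattern in $\mathcal{P}$. Lemma~\ref{lemTiles}(b) gives a site that is a slot with this label for both $u$ and $v$.

To prove (ii), let $\rho_i$ be the probability that $\Gamma_ie$ is placed as a tile of type $i$. The tiles are disjoint and $\kappa$ is invariant, so $\rho_0|\Gamma_0|+\rho_1|\Gamma_1|\le1$. A given site is therefore a slot with probability $\rho_0|T_0|+\rho_1|T_1|\le\theta$. If $E'^{-1}Q^4$ contains no slot and $w|_{Q^4}\in W|_{Q^4}$, then the modification leaves $w$ unchanged on $Q$. In that case $\Phi(u,w)(e)=w(e)$ by Basic Fact~\ref{bf1}.
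\end{proof}

\subsection{Minimal proximal models}\label{sec3.3}

\begin{prop}\label{propMin}
Every ICC group has a universal, free, minimal, proximal, zero-dimensional flow.
\end{prop}

\begin{proof}
We construct subshifts $W_n=\Net(Q_n)\times A_n^G\subset\A_n^G$ and local maps $\Phi_n\colon W_{n+1}\to W_n$. Start with $Q_1=B_1$ and $A_1=\{0,1\}$.

Given $W_n$, choose a finite set $E_n\supset B_n$ such that, for $w\in W_n$, the pattern $w|_{E_n}$ determines the restrictions to $B_n$ of the images of $w$ in $W_1,\dotsc,W_{n-1}$. Apply Lemma~\ref{lemStep} to $W_n$, $E_n$ and $\varepsilon=2^{-n}/|E_n|$, with a scale $Q_{n+1}\supset B_{n+1}$. Put $A_{n+1}=\A_n\times\{0,1\}$, write the points of $W_{n+1}$ as $(u,w,b)$, and define $\Phi_n(u,w,b)=\Phi(u,w)$. Let $X$ be the inverse limit.

Take $x,y,y'\in X$ and $n\ge1$, and let $p$ be the pattern on $E_n$ of the $n$th coordinate of $x$. By Lemma~\ref{lemStep}(i), there is a $g$ at which the $n$th coordinates of $y$ and $y'$ both show $p$. Then $gy$ and $gy'$ agree with $x$ on $B_n$ in the first $n$ coordinates. So $(x,x)$ lies in the orbit closure of $(y,y')$, and $X$ is minimal and proximal. By Basic Fact~\ref{bf2}, no element of $Q_n\setminus\{e\}$ fixes a $Q_n$-net. Hence $X$ is free.

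It remains to embed $\Omega$. Completing the blank partial net by means of a coloring coordinate of $\Omega$ gives a continuous function $\nu_n$ on $\Omega$ with $\nu_n^G(\Omega)\subset\Net(Q_n)$. Let $\xi_1,\xi_2,\dotsc$ be continuous $\{0,1\}$-valued functions separating the points of $\Omega$. Define
\[
\alpha_1=(\nu_1,\xi_1),\qquad\alpha_{n+1}=(\nu_{n+1},\alpha_n,\xi_{n+1}),\qquad\pi_n=\alpha_n^G\colon\Omega\to W_n,
\]
and
\[
J_n=\{\omega:\Phi_n\pi_{n+1}(\omega)|_{E_n}\ne\pi_n(\omega)|_{E_n}\}.
\]
By Lemma~\ref{lemStep}(ii), $\mu(J_n)\le2^{-n}$ for every invariant $\mu$. Thus the set $\Omega_0$ of those $\omega$ all of whose translates lie in only finitely many $J_n$ is full.

For $m\ge n$ put $\pi_{n,m}=\Phi_n\dotsm\Phi_{m-1}\pi_m$. If $\omega\notin J_m$, then $\pi_{n,m+1}(\omega)$ and $\pi_{n,m}(\omega)$ agree on $B_m$. So $\pi_{n,\infty}=\lim_m\pi_{n,m}$ exists on $\Omega_0$, and $\Phi_n\pi_{n+1,\infty}=\pi_{n,\infty}$ by continuity. This defines an equivariant Borel map $\Omega_0\to X$. For $\omega\in\Omega_0$ and all large $n$ we have $\pi_{n,\infty}(\omega)(e)=\alpha_n(\omega)$, and this symbol records $\xi_1(\omega),\dotsc,\xi_n(\omega)$. So the map is injective, and $X$ is universal by Lemma~\ref{lemOmega}.
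\end{proof}

The obstruction for other groups is known (see \cite{FTV}). We include the short proof.

\begin{lem}\label{lemFC}
A finite conjugacy class $C$ of $G$ acts trivially on every minimal proximal flow $Y$.
\end{lem}

\begin{proof}
By proximality, every minimal subset of a finite power of $Y$ lies in the diagonal. So, given $y\in Y$, there are $h_n\in G$ and $z\in Y$ with $h_ny\to z$ and $h_ncy\to z$ for all $c\in C$. Then $ch_ny=h_n(h_n^{-1}ch_n)y\to z$, and hence $cz=z$ for all $c\in C$. The set of points fixed by all of $C$ is thus nonempty. It is closed and invariant, so it equals $Y$.
\end{proof}

\begin{thm}\label{thmB}
For a countably infinite group $G$ the following are equivalent.
\begin{enumerate}
\item[$(1)$] $G$ is ICC.
\item[$(2)$] $G$ has a universal, free, minimal, completely Li-Yorke chaotic flow on the Cantor set.
\item[$(3)$] Some free action of $G$ has a minimal proximal model.
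\end{enumerate}
\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$, apply Proposition~\ref{propExt} to the flow of Proposition~\ref{propMin}. An extension of a free flow is free, and an infinite minimal flow has no isolated points. The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ follows from Lemma~\ref{lemFC}.
\end{proof}

\begin{cor}
A countable group has a completely Li-Yorke chaotic minimal flow if and only if it has a nontrivial ICC quotient. If $G$ is sofic and ICC, the subshift in Corollary~\ref{corSofic} can be taken minimal.
\end{cor}

\begin{proof}
The group of homeomorphisms induced on such a flow is nontrivial, and it is ICC by Lemma~\ref{lemFC}. Conversely, the flow given by Theorem~\ref{thmB} for an ICC quotient is also completely Li-Yorke chaotic as a flow of the original group. For the last assertion, repeat the proof of Corollary~\ref{corSofic} with the flow constructed for Theorem~\ref{thmB}.
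\end{proof}

\subsection{Strictly ergodic models}\label{sec3.4}
We use the following clopen form of the Ornstein-Weiss tiling theorem.

\begin{BF}[{see \cite{DH,KS}}]\label{bf3}
Let $G$ be amenable, $Z$ a free zero-dimensional flow, $K\subset G$ finite and $\eta>0$. There are clopen sets $O_1,\dotsc,O_r\subset Z$ and nonempty finite sets $S_1,\dotsc,S_r\subset G$ such that:
\begin{itemize}
\item the sets $sO_j$ $(j\le r,\ s\in S_j)$ are pairwise disjoint;
\item their union has measure at least $1-\eta$ for every invariant measure;
\item for each $j$, at most $\eta|S_j|$ elements $s\in S_j$ have $Ks\not\subset S_j$.
\end{itemize}
\end{BF}

For a measure $\lambda$ on $\A^G$ and a finite $D\subset G$, let $\lambda_D$ be its marginal on $\A^D$. We compare marginals in the $\ell^1$-norm.

\begin{lem}\label{lemFreq}
Let $G$ be amenable, $\A$ finite, $\lambda$ an ergodic measure on $\A^G$, $D\subset G$ finite and $0<\delta<1$. For all large $Q'$ there is a local map $\Psi\colon\Net(Q')\times\A^G\to\A^G$ such that every invariant measure $\kappa$ on the domain satisfies:
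\begin{enumerate}
\item[$(\mathrm{a})$] $\|(\Psi_*\kappa)_D-\lambda_D\|\le\delta$;
\item[$(\mathrm{b})$] if $\kappa$ projects to $\lambda$, then $\kappa\{\Psi(u,w)(e)\ne w(e)\}\le\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=\delta/5$. For a finite $F\subset G$, let $\err(w)\in[0,2]$ be the distance between $\lambda_D$ and the empirical distribution of the patterns $(fw)|_D$, $f\in F$. By the mean ergodic theorem we can fix $F$ with $\int\err\,d\lambda\le\eta^2$. Note that $\err(gw)$ depends only on the restriction of $w$ to $DFg$.

Apply Basic Fact~\ref{bf3} to $Z=\prod_k\Col(B_k)$ and $K=DF$. The sets $O_j$ depend only on the first $k_0$ coordinates, for some $k_0$. The conclusions persist on $Z'=\prod_{k\le k_0}\Col(B_k)$, since $Z\to Z'$ is onto and invariant measures lift by amenability. For $Q'\supset B_{k_0}$, greedy recoloring along the colors of $c_u$ gives a local map $\tau\colon\Net(Q')\to Z'$. Call $S_jz$ a \textit{tile} of $u$ if $z\tau(u)\in O_j$. The tiles of $u$ are disjoint, and under any invariant measure they miss $e$ with probability at most $\eta$.

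For each $j$ fix $w_j\in\A^G$ such that the mean of $\err(sw_j)$ over $s\in S_j$ is at most $\eta$. Call a tile \textit{bad} if the mean of $\err(gw)$ over its points $g$ exceeds $\eta$. Define $w'=\Psi(u,w)$ by $w'(sz)=w_j(s)$ on each bad tile $S_jz$, and by $w'=w$ elsewhere.

On any tile, the mean of $\err(gw')$ is at most $\eta+2\eta$; the second term accounts for the points $sz$ with $Ks\not\subset S_j$. By invariance, the integral of a function over the event that $e$ lies in a tile equals the integral, over that event, of its mean on that tile. Hence $\int\err\,d\Psi_*\kappa\le3\eta+2\eta=\delta$. The empirical distribution has expectation $(\Psi_*\kappa)_D$, so (a) follows by convexity. If $\kappa$ projects to $\lambda$, the same identity and Markov's inequality show that $e$ lies in a bad tile with probability at most $\eta^2/\eta$. This proves (b).
\end{proof}

\begin{thm}\label{thmC}
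Let $G$ be a countably infinite amenable ICC group. Every free ergodic action of $G$ has a model which is a free, strictly ergodic, completely Li-Yorke chaotic flow on the Cantor set.
\end{thm}

\begin{proof}
By Lemma~\ref{lemOmega}, we may assume that the action is given by an ergodic measure $\mu$ on $\Omega$. We repeat the construction of Proposition~\ref{propMin} with one change. At stage $n$ put
\[
\lambda=(\pi_n)_*\mu,\qquad D=Q_n^4E_n,\qquad\varepsilon=\delta=\frac{2^{-n}}{5|E_n|}.
\]
Choose $Q_{n+1}\supset B_{n+1}$ large enough for both Lemma~\ref{lemStep} and Lemma~\ref{lemFreq}, and define
\[
\Phi_n(u,w,b)=\Phi(u,\Psi(u,w)).
\]
Property (i) of Lemma~\ref{lemStep} is inherited by $\Phi_n$. So the inverse limit $X$ is again free, minimal and proximal.

Let $\kappa$ be any invariant measure on $W_{n+1}$, and put $w'=\Psi(u,w)$. Since $\lambda$ is carried by $W_n$, Lemma~\ref{lemFreq}(a) shows that $w'|_{Q_n^4}\notin W_n|_{Q_n^4}$ with probability at most $\delta$. Lemma~\ref{lemStep}(ii), applied to the law of $(u,w')$, then gives
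\begin{equation}\label{eqClose}
\kappa\{\Phi_n(u,w,b)|_{E_n}\ne w'|_{E_n}\}\le2\delta|E_n|.
\end{equation}

First take $\kappa=(\pi_{n+1})_*\mu$. By (\ref{eqClose}) and Lemma~\ref{lemFreq}(b), we have $\mu(J_n)\le3\delta|E_n|\le2^{-n}$. As before, this yields an injective equivariant Borel map from a $\mu$-conull set into $X$. So $X$ is a model of the action.

Next let $\kappa$ be arbitrary. By (\ref{eqClose}) and Lemma~\ref{lemFreq}(a),
\[
\|((\Phi_n)_*\kappa)_{E_n}-\lambda_{E_n}\|\le\delta+4\delta|E_n|\le2^{-n}.
\]
Thus, for any two invariant measures on $X$, the laws of the first $n$ coordinates restricted to $B_n$ are within $2^{1-n}$ of each other. Letting $n\to\infty$ shows that $X$ is uniquely ergodic.

Finally, apply Proposition~\ref{propExt} to $X$. By part (3), the extension is again uniquely ergodic and a model of the action. It is free, minimal, proximal and homoclinic-free.
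\end{proof}

Applying Theorem~\ref{thmC} to Bernoulli shifts and using the variational principle, we obtain the following.

\begin{cor}
A countably infinite amenable ICC group has strictly ergodic, completely Li-Yorke chaotic flows of every topological entropy in $(0,\infty]$.
\end{cor}

Our arguments use the discreteness of $G$ throughout, while the definition in \cite{DT} applies to every topological group. We leave the following open.

\begin{Q}
Does every noncompact, locally compact, second countable group have a completely Li-Yorke chaotic flow that is a model of all its free probability-preserving actions? For which such groups can this flow be minimal?
\end{Q}

\end{document}
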